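\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}^3}
\DeclareMathOperator{\area}{area}

\title{Exceptional Dehn filling and minimal triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K32, 20F67}
\keywords{Dehn filling, 6-theorem, word-hyperbolic, lambda length}

\begin{document}

\begin{abstract}
We give a short proof of the 6--theorem, and hence of Agol's bound of 12 on the
number of exceptional fillings of a one-cusped hyperbolic 3--manifold. The
constant 6 is obtained by applying the inequalities of Ptolemy and Schur to a
minimal ideal triangulation.
\end{abstract}

\maketitle

\section{Introduction}

A one-cusped hyperbolic 3--manifold has only finitely many non-hyperbolic Dehn
fillings, by Thurston's theorem \cite{Th}. Following Agol \cite{Ag}, we say that
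a closed 3--manifold is \emph{hyperbolike} if it is irreducible and its
fundamental group is infinite and word-hyperbolic, and that a slope is
\emph{exceptional} if its filling is not hyperbolike. Agol and Lackenby \cite{L}
proved independently that exceptional slopes have length at most 6. From this
\emph{6--theorem} and the cusp area bound of Cao and Meyerhoff \cite{CM}, Agol
deduced that there are at most 12 exceptional slopes, and that any two have
intersection number at most 10. Lackenby and Meyerhoff \cite{LM} later reached
the sharp values 10 and 8, using a refinement of the 6--theorem, geometrization
and a large computation.

Both original proofs of the 6--theorem pleat a punctured surface and estimate
its area from below. Agol does this with B\"or\"oczky's packing theorem
\cite{B}, and Lackenby with an estimate along a geodesic spine. Both then need
a further estimate for surfaces with geodesic boundary, and a form of Gabai's
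ubiquity theorem \cite{Ga}, which Lackenby proves using hyperbolic cone
manifolds. The textbook account \cite[Theorem 8.42]{Pu} is lighter, but it does
not exclude finite or Seifert fibered fillings.

We will prove the whole 6--theorem (Theorem \ref{six}), and then Agol's bounds
(Theorem \ref{twelve}), without pleated surfaces, packing theorems, the ubiquity
theorem or geometrization. The surface is never given a metric. We record only
the distances between horoballs along the edges of an ideal triangulation, and
choose the triangulation to minimize a cubic expression in the corresponding
lambda lengths. A few lines of algebra then bound the cusp lengths, for
surfaces with or without boundary. A single extremal disk shows both that the
filled group is infinite and that it has a linear isoperimetric inequality.
Besides textbook facts, the proof of the 6--theorem uses only Gromov's
isoperimetric criterion. The bound of \cite{CM}, whose proof is
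computer-assisted, is quoted in the last section, just as it is in \cite{Ag}.

Several ingredients are borrowed. The plan of comparing cusp length with the
Euler characteristic of an essential planar surface is that of \cite{Ag,L}, and
the final count is Agol's. A map collapsing the cusp onto the core of the
filling occurs in Lackenby's proof of the ubiquity theorem, a proof he also
credits to Thurston. Lambda lengths and their Ptolemy relation are due to Penner
\cite{P}. Inequality \eqref{delaunay} below is the local convexity condition of
\cite{P,EP}, which drives Weeks's flip algorithm \cite{W,TW} and appears as a
Delaunay condition in \cite{GLSW,Sp}. What seems to be new is that this
condition can be arranged for a surface mapped into a 3--manifold, and that
Schur's inequality then yields the constant 6.

\section{Definitions}

Throughout, $N$ is a complete orientable hyperbolic 3--manifold of finite volume
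with at least one cusp, and $C$ is a union of disjoint embedded closed
horocusps, one for each cusp. Put $T=\partial C$ and
$M=N\setminus\operatorname{int}C$. Recall that $M$ is irreducible, that $T$ is
incompressible, and that incompressible annuli in $M$ are boundary parallel.
For a loop $p$ in $C$, we write $l_C(p)$ for the length of a euclidean geodesic
on $T$ homotopic to $p$ in $C$.

A \emph{horoball} will always mean a component of the preimage of $C$ in $\HH$.
Its stabilizer is an abelian group of parabolics, so a nontrivial element of
$\pi_1N$ preserves at most one horoball. For distinct horoballs $A,B$, put
\[
\lambda(A,B)=e^{d(A,B)/2}\geq1 .
\]
Only finitely many values of $\lambda$ lie below any given bound, because $T$ is
compact. A path in $N$ with ends in $C$ lifts to a path from a horoball $A$ to a
horoball $B$. The path is \emph{degenerate} if $A=B$, that is, if it can be
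homotoped into $C$ with its ends fixed. Otherwise its \emph{weight} is
$\lambda(A,B)$.

Let $\alpha$ be a choice of one slope on each component of $T$. Write
$Q=M\cup V$ for the filled manifold, where $V$ is the union of the added solid
tori, and let $k$ be the union of their cores. Fix a Riemannian metric on $Q$.
Foliate $T$ by geodesics of slope $\alpha$. Crushing each leaf to a point turns
a collar of $T$ into solid tori with meridians $\alpha$. This gives a smooth map
$M\to Q$, homotopic to the inclusion, which takes $T$ onto $k$. Extend it to
\[
\varphi\colon N\to Q
\]
by making it constant on the rays in $C$ perpendicular to $T$. A loop in $C$ has
null-homotopic image in $k$ exactly when it is a multiple of $\alpha$. On the
compact set $M$ the derivative of $\varphi$ has norm at most some $L$, while $C$
is sent into the one-dimensional set $k$. Hence
\begin{equation}\label{area}
\area(\varphi g)\leq L^2\area(g)
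\end{equation}
for every Lipschitz map $g$ from a compact surface to $N$.

Our surfaces $S$ are compact and orientable. They come with $n\geq0$ disjoint
closed intervals in $\partial S$, called \emph{sides}. The closure of the rest
of $\partial S$ is denoted $\partial_0S$, and its circle components are called
\emph{punctures}. A component of $S$ with no side is \emph{floating}. An
\emph{arc} is a properly embedded arc disjoint from the sides. It is
\emph{trivial} if it cuts off a disk containing no side. A map
$f\colon(S,\partial_0S)\to(N,C)$ is \emph{essential} if it sends no side and no
nontrivial arc to a degenerate path.

A \emph{triangulation} of $S$ is a family of disjoint arcs cutting $S$ into
hexagons, in each of which three alternate boundary segments lie in
$\partial_0S$ and the other three are arcs or sides. Shrinking each component of
$\partial_0S$ to a point gives an ideal triangulation in the usual sense. We
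therefore call the hexagons \emph{triangles}, the arcs and sides \emph{edges},
and the segments in $\partial_0S$ \emph{corners}. The number of triangles is
\[
t(S)=n-2\chi(S),
\]
and a connected surface with nonempty boundary has a triangulation exactly when
$t(S)\geq1$. The arcs of a triangulation are nontrivial, since a disk with one
side has $t=-1$.

We use Gromov's criterion \cite{Gr} in the following form. \emph{Fix finitely
many Lipschitz loops generating $\pi_1Q$. Suppose there is a constant $c$ such
that every null-homotopic product of $n$ of these loops and their inverses
bounds a Lipschitz disk of area at most $cn$. Then $\pi_1Q$ is word-hyperbolic.}
Indeed, any loop of length $r$ is homotopic to such a product with $n=O(r+1)$,
across an annulus of area $O(r+1)$. So the Riemannian filling function is
linear, and it is equivalent to the Dehn function \cite{BT}.

\section{Essential spheres and disks}

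This section produces the planar surfaces to which the length estimate will be
applied. It makes no assumption on the length of $\alpha$. The first lemma is
standard; compare \cite[Section 2]{L}.

\begin{lemma}[Reducing spheres]\label{spheres}
If $Q$ is reducible, then there is an essential map to $N$ of a sphere with
$m\geq3$ punctures and no sides, with every puncture of slope $\alpha$.
\end{lemma}

\begin{proof}
Among spheres in $Q$ which bound no ball, choose one meeting $V$ in the least
number $m$ of meridian disks. Let $S$ be its intersection with $M$. Compressing
$S$ in $M$ would give two spheres with fewer disks, at least one of which bounds
no ball. So $S$ is incompressible, and it is $\pi_1$--injective by the loop
theorem. We have $m\geq2$, since $M$ is irreducible and $T$ is incompressible.
If $m=2$ then $S$ is boundary parallel, so the sphere is isotopic into $V$ and
bounds a ball. Thus $m\geq3$.

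A nontrivial arc of $S$, together with the punctures that it meets, has a pair
of pants $Y$ as a regular neighborhood. No component of $S\setminus Y$ is a
disk, so the free group $\pi_1Y$ of rank two injects into $\pi_1N$. If the arc
were degenerate, this group would preserve a horoball and so be abelian.
\end{proof}

Next we treat null-homotopic loops. The idea is to ignore the part of a spanning
disk which maps into $k$, since it has no area, and to make the rest as simple
as possible.

A \emph{letter} is the image in $N$ of the common perpendicular between two
horoballs, traversed at constant speed. Let $D$ be a disk. A \emph{word of
length $n$} is a Lipschitz loop $w\colon\partial D\to N$ made of $n$ letters
alternating with paths in $C$. A word of length $0$ is a loop in $C$. A
\emph{diagram} for $w$ consists of:
\begin{itemize}
\item a compact subsurface $S\subset D$, possibly empty or disconnected, whose
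intersection with $\partial D$ is the union of the $n$ intervals carrying the
letters, these intervals being its sides;
\item a map $f\colon(S,\partial_0S)\to(N,C)$ which agrees with $w$ on the sides;
\item a map $F\colon D\to Q$ which extends $\varphi w$, equals $\varphi f$ on
$S$, and sends $D\setminus S$ into $k$.
\end{itemize}
We are free to change $f$ by a homotopy of pairs fixed on the sides: $F$ follows
along, by homotopy extension for maps into $k$. A \emph{hole} is a component of
$D\setminus S$ which is an open disk bounded by a puncture. Since $F$ sends the
hole into $k$, the map $f$ sends that puncture to a multiple of $\alpha$.

\begin{lemma}[Essential diagrams]\label{diagrams}
If $\varphi w$ is null-homotopic in $Q$, then $w$ has a diagram in which $f$ is
essential, no floating component is a disk, and the boundary of every hole maps
to a nonzero multiple of $\alpha$.
\end{lemma}

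\begin{proof}
The loop $w$ is a product of conjugates of the filling slopes and their
inverses. So it extends to a map into $N$ of $D$ minus finitely many open disks,
with each new boundary circle running around a leaf of the foliation of $T$.
The composite with $\varphi$ is constant on these circles, so it extends over
$D$. Arrange that a thin collar of the part of $\partial D$ outside the letters
maps into $C$, and delete this collar from the surface. This gives a diagram.

Three moves turn a diagram into another diagram.
\begin{enumerate}
\item \emph{Erase} a floating disk. Its boundary is null-homotopic in $N$, hence
in $C$, so $F$ can be redefined to send the disk into $k$.
\item \emph{Cap} a hole whose boundary is null-homotopic in $C$. That is, add
the hole to $S$, extend $f$ over it by a map into $C$, and put $F=\varphi f$
there.
\item \emph{Cut} along a nontrivial degenerate arc. That is, homotope $f$
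relative to $\partial S$ so that a band around the arc maps into $C$, and delete
the band from $S$.
\end{enumerate}
By move (1) there are diagrams without floating disks. They satisfy
$\chi(S)\leq n$, since each disk component contains a side. Among them choose
one with $\chi(S)$ as large as possible and, subject to this, with as few
components as possible.

Moves (2) and (3) raise $\chi(S)$ by one. If either could be performed, it would
therefore have to create a floating disk. This happens only when the move is
applied to a floating annulus. Erasing the resulting disk would then give a
diagram with the original Euler characteristic and fewer components. So neither
move is possible. The sides are nondegenerate because they carry letters, and
the lemma follows.
\end{proof}

\section{Flips bound cusp length}

We now bound the lengths of the punctures of an essential surface. For a
surface without sides, the bound is the inequality
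$\sum l_C(p)\leq6|\chi(S)|$ of \cite[Theorem 5.1]{Ag}. The only geometry needed
is the following well-known formula; see \cite{P} and \cite[Section 3]{LM}.

\begin{lemma}[Widths and Ptolemy's inequality]\label{ptolemy}
Let $B_0,B_1,\dots$ be distinct horoballs, and put
$\lambda_{ij}=\lambda(B_i,B_j)$. The feet on $\partial B_0$ of the common
perpendiculars to $B_i$ and to $B_j$ are at euclidean distance
$\lambda_{ij}/(\lambda_{0i}\lambda_{0j})$. Moreover,
\[
\lambda_{02}\lambda_{13}\leq\lambda_{01}\lambda_{23}+\lambda_{03}\lambda_{12}.
\]
\end{lemma}

\begin{proof}
In the upper half-space let $B_0=\{z\geq1\}$, and let $B_i$ have ideal point
$u_i\in\mathbb C$ and euclidean diameter $\delta_i$. Then
$\lambda_{0i}=\delta_i^{-1/2}$. Inversion in the unit sphere about $u_i$ takes
$B_i$ to $\{z\geq1/\delta_i\}$, and takes $B_j$ to a ball of diameter
$\delta_j/|u_i-u_j|^2$. Hence
$\lambda_{ij}=|u_i-u_j|/\sqrt{\delta_i\delta_j}$, which is the first claim. The
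second is $|u_1-u_3|\leq|u_2-u_3|+|u_1-u_2|$ multiplied by
$\lambda_{01}\lambda_{02}\lambda_{03}$.
\end{proof}

\begin{theorem}[Three per triangle]\label{bound}
Let $S$ be a connected surface with nonempty boundary, other than a floating
disk, and let $f\colon(S,\partial_0S)\to(N,C)$ be essential. Write $\lambda(s)$
for the weight of a side $s$. Then
\[
\sum_{\text{punctures }p}l_C(f(p))\ \leq\ 3\,t(S)+\sum_{\text{sides }s}\lambda(s)^2 .
\]
\end{theorem}

\begin{proof}
Suppose first that $t(S)\leq0$. A disk with one side cannot occur, as that side
would be degenerate. A disk with two sides has $t=0$ and no punctures. The
remaining case is a floating annulus, with $t=0$. Its core preserves the two
distinct horoballs at the ends of a lifted spanning arc, so the core is
null-homotopic and both punctures have length zero.

Now let $t(S)\geq1$. Every edge of every triangulation has a weight, since $f$
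is essential. Choose a triangulation which minimizes
\[
\sum_{\text{triangles}}abc ,
\]
where $a,b,c$ are the weights of the three edges of a triangle. The minimum
exists because the weights are at least 1 and only finitely many lie below any
bound. In each triangle, attach to the three edges the numbers
\[
x_a=\frac{b^2+c^2-a^2}{bc},\qquad
x_b=\frac{c^2+a^2-b^2}{ca},\qquad
x_c=\frac{a^2+b^2-c^2}{ab}.
\]
Thus each side receives one number, and each interior edge receives two. We make
three observations about them.

First, lift $f$ to a map from the universal cover of $S$ to $\HH$. Each corner
maps into a horoball. Give the corner opposite the edge of weight $c$ the
\emph{width} $c/(ab)$. By Lemma \ref{ptolemy}, this is the distance on its
horosphere between the feet of the perpendiculars to the other two horoballs of
the triangle. Going once around a puncture $p$, these feet form a polygonal path
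whose ends differ by the translation $f(p)$. So $l_C(f(p))$ is at most the sum
of the widths of the corners at $p$. Summing over the punctures gives
\begin{equation}\label{widths}
\sum_p l_C(f(p))\leq\sum_{\text{triangles}}\frac{a^2+b^2+c^2}{abc}
=\sum_{\text{triangles}}\Bigl(\frac{x_a}{a}+\frac{x_b}{b}+\frac{x_c}{c}\Bigr).
\end{equation}

Second, the two numbers $x,x'$ attached to an interior edge of weight $e$
satisfy
\begin{equation}\label{delaunay}
x+x'\geq0 .
\end{equation}
If the edge occurs twice in one triangle, with weights $e,e,a$, then
$x=x'=a/e>0$. Otherwise the edge is a diagonal of a quadrilateral. Let the
quadrilateral have weights $a,b,c,d$ in cyclic order, with the diagonal
separating $a,b$ from $c,d$. Replacing this diagonal by the other one, of weight
$e'$, gives another triangulation. Any two of the four horoballs at the corners
of a lifted quadrilateral are joined by an edge of one of these triangulations,
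so the four are distinct. Minimality and Ptolemy's inequality give
\[
e\,(ab+cd)\leq e'(bc+ad),\qquad ee'\leq ac+bd .
\]
Therefore
\[
e^2(ab+cd)\leq(ac+bd)(bc+ad)=cd\,(a^2+b^2)+ab\,(c^2+d^2).
\]
Dividing by $abcd$ gives \eqref{delaunay}.

Third, every triangle satisfies
\begin{equation}\label{schur}
x_a+x_b+x_c\leq3 .
\end{equation}
This is Schur's inequality: if $a\geq b\geq c$, then
\[
abc\,(3-x_a-x_b-x_c)=(a-b)^2(a+b-c)+c\,(a-c)(b-c)\geq0 .
\]

To finish, group the last sum in \eqref{widths} by edges. An interior edge of
weight $e$ contributes $(x+x')/e\leq x+x'$, by \eqref{delaunay} and $e\geq1$. A
side of weight $e$ contributes $x/e\leq x+e^2$. This is clear if $x\geq0$, and
if $x<0$ it holds because $x\geq-e^2$, all weights being at least 1. The total
is therefore at most
\[
\sum_{\text{triangles}}(x_a+x_b+x_c)+\sum_s\lambda(s)^2,
\]
and \eqref{schur} completes the proof.
\end{proof}

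\section{Long fillings are hyperbolike}

A planar surface has about two triangles for each puncture, and Theorem
\ref{bound} allows length 3 for each triangle. So if all punctures are longer
than 6, the excess has to be paid for by the sides.

\begin{theorem}[The 6--theorem]\label{six}
If each of the slopes in $\alpha$ has length greater than $6$ on $T$, then $Q$
is hyperbolike.
\end{theorem}

\begin{proof}
Let $\ell>6$ be the least of these lengths. If $Q$ were reducible, Lemma
\ref{spheres} and Theorem \ref{bound} would give $m\ell\leq6(m-2)$, which is
impossible. So $Q$ is irreducible.

Let $w$ be a word of length $n$ with $\varphi w$ null-homotopic, and take the
diagram given by Lemma \ref{diagrams}. We claim that $S$ has no floating
component. If it has one, choose an innermost one, whose outer boundary circle
encloses no other component of $S$. It is not a disk, so it has $m\geq1$ inner
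boundary circles, and these bound holes. It has $t=2(m-1)$, so Theorem
\ref{bound} gives $m\ell\leq6(m-1)$. This contradiction proves the claim.

When $n=0$, the claim says that $S$ is empty, so $F$ is a null-homotopy of
$\varphi w$ within $k$. Every loop in $k$ is homotopic in $k$ to the image of a
loop in $C$. Hence each core has infinite order in $\pi_1Q$, and this group is
infinite.

It remains to verify Gromov's criterion. Take a base point on $T$ and a finite
generating set of $\pi_1N$. After multiplying each degenerate generator by a
nondegenerate one, we may assume that none is degenerate. Represent each
generator by a path in $C$, followed by a letter, followed by a path in $C$. Let
$\Lambda$ be the largest weight of these letters. The images of these loops
under $\varphi$ generate $\pi_1Q$. Let $w$ be a product of $n$ of the loops and
their inverses, with $\varphi w$ null-homotopic. It is a word of length $n$, and
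we take its diagram as above.

Every component of $S$ meets $\partial D$, so every puncture bounds a hole and
has length at least $\ell$. Let $m$ be the total number of punctures. The sides
of a component all lie on its outer boundary circle, so a component with $n_i$
sides and $m_i$ punctures has $t=n_i+2m_i-2$. Thus $t(S)\leq n+2m$. Summing
Theorem \ref{bound} over the components gives
\[
m\ell\leq3\,t(S)+\Lambda^2n\leq6m+(3+\Lambda^2)n .
\]
Consequently
\begin{equation}\label{count}
t(S)\leq Kn,\qquad\text{where}\quad K=1+\frac{2(3+\Lambda^2)}{\ell-6}.
\end{equation}

Now we straighten $f$. The three common perpendiculars between three distinct
horoballs lie on the edges of an ideal triangle. Their convex hull is therefore
a planar hexagon of area less than $\pi$. The other three edges of this hexagon
lie in the horoballs, since horoballs are convex. Triangulate the components of
$S$ with $t\geq1$. Define an equivariant Lipschitz map on their universal covers
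by sending each edge at constant speed to the corresponding perpendicular, and
each triangle homeomorphically to the corresponding hexagon. Any other component
is a disk with two sides. These sides join the same pair of horoballs, so they
trace the same letter, and we map the disk onto that letter.

We obtain a Lipschitz map $g\colon S\to N$ of area at most $\pi\,t(S)$, which
agrees with $f$ on the sides. The geodesic homotopy between the lifts of $f$ and
$g$ is equivariant, and by convexity it keeps $\partial_0S$ in $C$. So we may
replace $f$ by $g$ in the diagram. Outside $S$ the map $F$ takes values in $k$.
We may take it to be Lipschitz there without changing its boundary values, and
it contributes no area. By \eqref{area} and \eqref{count},
\[
\area(F)=\area(\varphi g)\leq\pi L^2K\,n .
\]
The constants $L$ and $K$ do not depend on $w$, so $\pi_1Q$ is word-hyperbolic.
\end{proof}

\section{Counting exceptional slopes}

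The passage from lengths to the number of slopes is Agol's
\cite[Section 8]{Ag}, and we include it for completeness. Write
$\Delta(\alpha,\beta)$ for the intersection number of two slopes. We need the
theorem of Cao and Meyerhoff \cite[Section 5]{CM} that \emph{the torus bounding
the maximal horocusp of an orientable one-cusped hyperbolic 3--manifold of
finite volume has area at least $3.35$.}

\begin{theorem}[At most twelve]\label{twelve}
Let $N$ be an orientable hyperbolic 3--manifold of finite volume with one cusp.
Any two exceptional slopes $\alpha,\beta$ satisfy $\Delta(\alpha,\beta)\leq10$,
and $N$ has at most $12$ exceptional slopes.
\end{theorem}

\begin{proof}
A slope longer than 6 on the maximal horocusp is still longer than 6 on a
slightly smaller, embedded one. So by Theorem \ref{six}, exceptional slopes have
length at most 6 on the maximal cusp torus. The translations corresponding to
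$\alpha$ and $\beta$ span a parallelogram whose area is $\Delta(\alpha,\beta)$
times that of the torus. Hence
\[
\Delta(\alpha,\beta)\leq\frac{36}{3.35}<11 .
\]

A slope is a primitive vector of $\mathbb Z^2$, up to sign. Reducing it modulo
11 gives one of the 12 points of the projective line over $\mathbb F_{11}$. Two
slopes giving the same point have intersection number divisible by 11, whereas
distinct exceptional slopes have $1\leq\Delta\leq10$. So distinct exceptional
slopes give distinct points, and there are at most 12 of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} I.~Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol.
\textbf{4} (2000), 431--449.

\bibitem{B} K.~B\"or\"oczky, \emph{Packing of spheres in spaces of constant
curvature}, Acta Math. Acad. Sci. Hungar. \textbf{32} (1978), 243--261.

\bibitem{BT} J.~Burillo and J.~Taback, \emph{Equivalence of geometric and
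combinatorial Dehn functions}, New York J. Math. \textbf{8} (2002), 169--179.

\bibitem{CM} C.~Cao and G.\,R.~Meyerhoff, \emph{The orientable cusped hyperbolic
3--manifolds of minimum volume}, Invent. Math. \textbf{146} (2001), 451--478.

\bibitem{EP} D.\,B.\,A.~Epstein and R.\,C.~Penner, \emph{Euclidean
decompositions of noncompact hyperbolic manifolds}, J. Differential Geom.
\textbf{27} (1988), 67--80.

\bibitem{Ga} D.~Gabai, \emph{Quasi-minimal semi-Euclidean laminations in
3--manifolds}, Surveys in Differential Geometry III, International Press, 1998,
195--242.

\bibitem{Gr} M.~Gromov, \emph{Hyperbolic groups}, Essays in Group Theory, MSRI
Publ. 8, Springer, 1987, 75--263.

\bibitem{GLSW} X.~Gu, F.~Luo, J.~Sun and T.~Wu, \emph{A discrete uniformization
theorem for polyhedral surfaces}, J. Differential Geom. \textbf{109} (2018),
223--256.

\bibitem{L} M.~Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math.
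\textbf{140} (2000), 243--282.

\bibitem{LM} M.~Lackenby and R.~Meyerhoff, \emph{The maximal number of
exceptional Dehn surgeries}, Invent. Math. \textbf{191} (2013), 341--382.

\bibitem{P} R.\,C.~Penner, \emph{The decorated Teichm\"uller space of punctured
surfaces}, Comm. Math. Phys. \textbf{113} (1987), 299--339.

\bibitem{Pu} J.\,S.~Purcell, \emph{Hyperbolic Knot Theory}, Grad. Stud. Math.
209, Amer. Math. Soc., 2020; numbering as in arXiv:2002.12652.

\bibitem{Sp} B.~Springborn, \emph{Ideal hyperbolic polyhedra and discrete
uniformization}, arXiv:1707.06848.

\bibitem{Th} W.\,P.~Thurston, \emph{The Geometry and Topology of
Three-Manifolds}, Princeton lecture notes, 1978--80.

\bibitem{TW} S.~Tillmann and S.~Wong, \emph{An algorithm for the Euclidean cell
decomposition of a cusped strictly convex projective surface},
arXiv:1512.01645.

\bibitem{W} J.\,R.~Weeks, \emph{Convex hulls and isometries of cusped hyperbolic
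3--manifolds}, Topology Appl. \textbf{52} (1993), 127--149.

\end{thebibliography}

\end{document}
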